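\documentclass[a4paper]{article}

\title{Upper bounds on the maximum number of non-crossing acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We study how many non-crossing acyclic graphs a planar point set can have. We prove that every set of $N$ points in general position has $O(44.7^N)$ non-crossing spanning trees and at most $46.9^N$ non-crossing forests. The best previous bounds were $O(88.77^N)$, due to Ma, Sheffer, Ta\c{s}k{\i}n and Wu, and $O(145.948^N)$, due to Gabrielsson, Sheffer and Sober\'on. The proof uses no earlier bound on the number of triangulations. It rests on a differential inequality for the polynomial that counts non-crossing graphs by edges, which turns information about dense graphs into bounds for sparse ones. It also shows that there are at most $(7.34N/m)^{2m}$ non-crossing graphs with $m$ edges.
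\end{abstract}

\section{Introduction}

Let $S$ be a set of $N$ points in the plane, no three on a line. A \emph{non-crossing graph} on $S$, or \emph{nc-graph}, is a set of straight segments between points of $S$ whose relative interiors are pairwise disjoint. Ajtai et al.~\cite{ajtai} proved that the number of nc-graphs is at most exponential in $N$, and much work has since gone into finding the right base for each natural class of graphs. This paper deals with spanning trees and forests.

Lower bounds for these two classes come from the double chain. Following~\cite{GNT,D11}, Huemer and de Mier~\cite{HM} showed that this configuration has $\Omega(12.52^N)$ nc-spanning trees and $\Omega(13.61^N)$ nc-forests. The upper bounds at that time were $O(141.07^N)$ and $O(160.55^N)$, by Hoffmann et al.~\cite{hoffmann}, and the authors of~\cite{HM} expected the first one to be far from the truth. Gabrielsson, Sheffer and Sober\'on~\cite{GSS} recently lowered them to $O(128.242^N)$ and $O(145.948^N)$. Ma, Sheffer, Ta\c{s}k{\i}n and Wu~\cite{MSTW} then reached $O(88.77^N)$ for spanning trees. All these upper bounds start from a bound on the number of triangulations.

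Our main result is that there are $O(44.7^N)$ nc-spanning trees and at most $46.9^N$ nc-forests. It follows from an estimate that covers all edge densities at once. In its simplest form, this estimate reads
$$\sum_{G}\lambda^{|G|}\leq e^{5.4N\sqrt{\lambda}}\qquad\text{for all }\lambda>0,$$
where $G$ runs over the nc-graphs on $S$ and $|G|$ is the number of edges. The exact growth constants for trees and forests remain open.

The idea is to choose an nc-graph with probability proportional to $\lambda^{|G|}$. If it tends to have few edges, then deleting a typical point changes the sum above by a small factor, and induction applies. If it tends to have many edges, then the sum grows quickly with $\lambda$, so it is much smaller than the sum for a larger weight. Balancing the two cases continuously gives a differential inequality in $\lambda$.

Several ingredients come from earlier work. Deleting a point and comparing different graphs is the basis of the charging schemes of Sharir and Welzl~\cite{SW} and of Sharir and Sheffer~\cite{SS11,SS13}; the last paper also separates graphs with few edges from graphs with many, at the single weight $\lambda=1$. Grouping nc-graphs by their constrained Delaunay triangulations appears in~\cite{RW}, and the reduction of spanning trees to a weighted count of triangulations is taken from~\cite{MSTW}. The classes of graphs in Section~\ref{sec:deletion} develop the clans of~\cite{GSS}, in which at most three edges vary, and are described by trees similar to the flip trees of~\cite{SS11,GSS}. Finally, controlling a partition function through its logarithmic derivative is familiar from the hard-core model; see~\cite{DJPR}.

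In Section~\ref{sec:bounds} we state the key estimate and deduce our bounds from it. Its proof occupies the rest of the paper. Section~\ref{sec:deletion} reduces the effect of deleting a point to a question about binary trees, Section~\ref{sec:trees} answers that question, and Section~\ref{sec:weights} derives and solves the differential inequality. All logarithms are natural.

\section{Upper bounds}\label{sec:bounds}

Our bounds for acyclic graphs are the following.

\begin{theorem}\label{thm:main}
Every set of $N$ points in general position has $O(44.7^N)$ non-crossing spanning trees and at most $46.9^N$ non-crossing forests.
\end{theorem}

Fix a triangle $\Delta$ that contains $S$ in its interior. For $Q\subseteq S$, let $Q^+$ consist of $Q$ and the three corners of $\Delta$. A small perturbation does not change the nc-graphs on $S$, so we may assume that $S^+$ has no three points on a line and no four on a circle. We always write $n=|Q|$. A triangulation of $Q^+$ then has $3n$ interior edges and $2n+1$ triangles.

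An interior edge of a triangulation $T$ lies in two triangles, and so has two opposite angles. It is \emph{illegal} if these angles add up to more than $\pi$, and \emph{legal} otherwise; this is equivalent to the usual circumcircle test. Let $I(T)$ be the set of illegal edges. We need the existence and uniqueness of the constrained Delaunay triangulation, in the following form (see~\cite{LL,chew} or~\cite[Section 2.10]{CDS}).

\begin{proposition}\label{prop:cdt}
Consider a simple polygon, possibly with additional vertices in its interior, such that no three vertices are collinear and no four are cocircular. For every non-crossing set $G$ of interior edges there is exactly one triangulation $T$ of the polygon, using all the vertices, with $I(T)\subseteq G\subseteq T$.
\end{proposition}

Let $\mathcal{G}(Q)$ be the set of nc-graphs on $Q^+$ that use no side of $\Delta$, and define
$$Z_Q(\lambda)=\sum_{G\in\mathcal{G}(Q)}\lambda^{|G|},\qquad h_Q(t)=\sum_T t^{|I(T)|},$$
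where $T$ runs over the triangulations of $Q^+$. Throughout the paper, the two variables are linked by
$$t=\frac{\lambda}{1+\lambda}.$$
The graphs $G\in\mathcal{G}(Q)$ with $I(T)\subseteq G\subseteq T$ have total weight $\lambda^{|I(T)|}(1+\lambda)^{3n-|I(T)|}$. Hence Proposition~\ref{prop:cdt} gives
\begin{equation}\label{eq:Zh}
Z_Q(\lambda)=(1+\lambda)^{3n}h_Q(t).
\end{equation}

The key estimate, proved in Section~\ref{sec:weights}, is the next one.

\begin{proposition}\label{prop:key}
For every $Q\subseteq S$ and $0<t\leq 1/2$ we have $h_Q(t)\leq e^{n\Phi(t)}$, where
$$\Phi(t)=s\,(5.4-3.53\arctan s),\qquad s=\sqrt{\lambda}=\sqrt{\frac{t}{1-t}}.$$
\end{proposition}

For spanning trees we also use a result of Ma et al.~\cite[Lemma 3.1]{MSTW}. Its only role is to lower the base from $46.9$ to $44.7$.

\begin{lemma}\label{lem:mstw}
Fix $D>0$. Let $T$ be a triangulation of $M$ points, no three collinear and no four cocircular. The number of spanning trees of $T$ that contain $I(T)$ is
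$$O\left(e^{4M/D}\left(De^{2/D-13/12}\right)^{M-|I(T)|}\right).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with forests. Each nc-forest $F$ on $S$ satisfies $I(T)\subseteq F\subseteq T$ for exactly one triangulation $T$ of $S^+$. Fix a triangulation $T$ that arises in this way. Then $I(T)$ is a forest on $S$ with $c=N-|I(T)|$ components. Take the subgraph of $T$ induced by $S$, contract these components and discard the loops. We obtain a multigraph with $c$ vertices and at most $3N-|I(T)|=2N+c$ edges; let $d_1,\ldots,d_c$ be its degrees.

The forests $F$ assigned to $T$ correspond to distinct forests of this multigraph. Once a root is chosen in each component, such a forest is determined by giving, for each vertex, either the edge to its parent or the fact that it is a root. So there are at most $\prod_i(1+d_i)$ of them. Since $y\leq 15e^{y/15-1}$ for all $y$, and $\sum_i(1+d_i)\leq 4N+3c$,
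$$\prod_{i=1}^c(1+d_i)\leq e^{4N/15}\left(15e^{-4/5}\right)^{c}=e^{4N/15}\,t^{|I(T)|-N},\qquad\text{where } t=\frac{e^{4/5}}{15}.$$
Summing over $T$ and applying Proposition~\ref{prop:key}, the number of nc-forests is at most
\begin{equation}\label{eq:final}
e^{4N/15}\,t^{-N}h_S(t)\leq\exp\left(N\left(\tfrac{4}{15}-\log t+\Phi(t)\right)\right).
\end{equation}
Here $t=0.14836\ldots$, $-\log t=1.90805\ldots$ and $\Phi(t)=1.6713\ldots$. The coefficient of $N$ is less than $3.847$, which is less than $\log 46.9$.

We turn to spanning trees. Each nc-spanning tree of $S$ extends to an nc-spanning tree of $S^+$ that uses no side of $\Delta$, and distinct trees have distinct extensions. We group the extensions by Proposition~\ref{prop:cdt} and apply Lemma~\ref{lem:mstw} with $M=N+3$ and $D=15$. Up to a constant factor, this gives the bound~(\ref{eq:final}) with $t=e^{19/20}/15=0.17238\ldots$. Now $-\log t=1.75805\ldots$ and $\Phi(t)=1.7747\ldots$. The coefficient of $N$ is less than $3.7996$, which is less than $\log 44.7$.
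\end{proof}

Proposition~\ref{prop:key} also bounds the number of nc-graphs with any prescribed number of edges.

\begin{theorem}\label{thm:edges}
For every $\lambda>0$, the sum of $\lambda^{|G|}$ over the nc-graphs $G$ on $S$ is at most $e^{5.4N\sqrt\lambda}$. For every $m\geq1$, the number of nc-graphs on $S$ with $m$ edges is at most $(7.34N/m)^{2m}$.
\end{theorem}

\begin{proof}
The sum is at most $Z_S(\lambda)$. Let $s=\sqrt\lambda$. If $s\leq1$, then~(\ref{eq:Zh}) and Proposition~\ref{prop:key} give
$$\frac1N\log Z_S(\lambda)\leq 3\log(1+s^2)+5.4s-3.53\,s\arctan s.$$
This is at most $5.4s$, because $\log(1+s^2)\leq s\arctan s$. At $s=1$ the right-hand side is less than $4.708$. As $Z_S$ has degree $3N$, for $s>1$ we get $\frac1N\log Z_S(\lambda)\leq4.708+6\log s\leq5.4s$.

For the second claim, divide by $\lambda^m$, take $s=2m/(5.4N)$, and note that $2.7e<7.34$.
\end{proof}

The form of this bound is best possible. Indeed, $N$ points in convex position have $\binom{N}{2m}\binom{2m}{m}/(m+1)$ nc-matchings with $m$ edges, so the constant $7.34$ cannot be replaced by anything smaller than $e$. For comparison, the bound on the same sum in~\cite[Lemma 3.2]{MSTW} is $O((1-5.3793\sqrt\lambda)^{-2N})$, which requires $\lambda<0.035$. The case $s=1$ of the proof also shows that $S$ has fewer than $111^N$ nc-graphs, while~\cite{GSS} gives $O(162.23^N)$.

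\section{Deleting a point}\label{sec:deletion}

In this section we compare $h_Q(t)$ with $h_{Q-p}(t)$, where $Q-p$ stands for $Q\setminus\{p\}$. The comparison involves the function
$$\nu_Q(t)=\frac{t\,h_Q'(t)}{h_Q(t)},$$
which is the mean of $|I(T)|$ when $T$ has probability proportional to $t^{|I(T)|}$.

Fix $0<t<1$. A \emph{binary tree} $B$ is either empty or consists of a root and two binary trees $B'$ and $B''$. Set $z(\emptyset)=1$ and $\mu(\emptyset)=0$, and for nonempty $B$ set
\begin{equation}\label{eq:rec}
z(B)=t+z(B')z(B''),\qquad \mu(B)=\frac{z(B')z(B'')}{z(B)}\bigl(1+\mu(B')+\mu(B'')\bigr).
\end{equation}
These numbers have a probabilistic meaning. Block each node of $B$ independently with probability $t$, and let $r$ count the nodes that are not blocked and have no blocked ancestor. Conditioning on the root and using $(1-t)(1+\lambda)=1$, we get
\begin{equation}\label{eq:meaning}
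\mathbb{E}\left[(1+\lambda)^r\right]=z(B),\qquad \mathbb{E}\left[r(1+\lambda)^r\right]=z(B)\mu(B).
\end{equation}

A pair $(a,b)$ of positive numbers is \emph{admissible at $t$} if
$$\log z(B)\leq a+b\,\mu(B)\qquad\text{for every binary tree }B.$$

\begin{proposition}\label{prop:deletion}
If $(a,b)$ is admissible at $t$ and $n\geq1$, then
$$\frac1n\sum_{p\in Q}\log\frac{h_Q(t)}{h_{Q-p}(t)}\leq 3(a+b)+2b\,\frac{1-t}{t}\cdot\frac{\nu_Q(t)}{n}.$$
\end{proposition}

Fix $p\in Q$. Given $H\in\mathcal{G}(Q-p)$, a point $q\in(Q-p)^+$ is \emph{visible} if the segment $pq$ crosses no edge of $H$. Let $k(H)$ be the number of visible points. The geometric part of the proof is contained in the next lemma.

\begin{lemma}\label{lem:classes}
The set $\mathcal{G}(Q-p)$ can be partitioned into classes, each with three associated binary trees $B_1,B_2,B_3$, so that the following holds. If $H$ is chosen from a class with probability proportional to $\lambda^{|H|}$, then $k(H)$ is distributed as $3+r_1+r_2+r_3$, where $r_i$ is the variable $r$ of the tree $B_i$ and the three variables are independent.
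\end{lemma}

\begin{proof}
Given $H$, join $p$ to all visible points and complete the result to a triangulation of $Q^+$. The neighbours of $p$ in this triangulation are exactly the visible points. Hence the triangles at $p$ form a simple polygon $V(H)$ that depends only on $H$. It is star-shaped from $p$, and its vertices are the visible points. Its interior meets no edge of $H$ and contains no point of $Q^+$ other than $p$.

Let $vw$ be a segment between points of $(Q-p)^+$ that is not a side of $\Delta$. We say that $vw$ is \emph{exposed} in $H$ if the interior of the triangle $pvw$ contains no point of $Q^+$ and meets no edge of $H$. We claim that this happens if and only if $vw$ is a side or a diagonal of $V(H)$. If it is a side or a diagonal, then $pvw\subseteq V(H)$, so $vw$ is exposed. Conversely, suppose that $vw$ is exposed. Then no edge of $H$ crosses a side of $pvw$, so $v$ and $w$ are visible. All other visible points in the angle $vpw$ lie beyond the line $vw$. Therefore the triangles of $V(H)$ in this angle cover $pvw$, and the claim follows.

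Now delete exposed edges from $H$, one at a time, until none of the remaining edges is exposed. Call the result the \emph{core} of $H$. An exposed segment stays exposed when edges are deleted, so the core does not depend on the order of the deletions.

The graphs with a given core $K$ are exactly the unions $K\cup C$, where $C$ is a non-crossing set of segments exposed in $K$. One inclusion holds because every deleted edge is exposed in the core. For the other, take such a set $C\neq\emptyset$. Its segments neither belong to $K$ nor cross an edge of $K$. Choose $vw\in C$ with the largest angle $vpw$, and suppose that another segment of $C$ meets the interior of $pvw$. That segment has no endpoint in this interior and does not cross $vw$, so it meets both $pv$ and $pw$. It then subtends a larger angle at $p$, a contradiction. Thus $vw$ is exposed in $K\cup C$, and induction on $|C|$ shows that the core of $K\cup C$ is $K$.

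We can now define the classes. Write $H=K\cup C_{\mathrm{s}}\cup C_{\mathrm{d}}$, where $K$ is the core, $C_{\mathrm{s}}$ consists of sides of $V(K)$, and $C_{\mathrm{d}}$ consists of diagonals of $V(K)$. By Proposition~\ref{prop:cdt}, there is exactly one triangulation $U$ of the polygon $V(K)$, without the point $p$, such that $I(U)\subseteq C_{\mathrm{d}}\subseteq U$. Two graphs belong to the same class if they have the same $K$, $C_{\mathrm{s}}$ and $U$. In a random graph from a class, the illegal diagonals of $U$ are always present, and the legal ones are present independently with probability $\lambda/(1+\lambda)=t$.

It remains to describe $k(H)$. Root the dual tree of $U$ at the triangle that contains $p$. This arranges the diagonals of $U$ into three binary trees, one for each side of the root triangle. The children of a diagonal $f$ are the other diagonals that bound the triangle on the far side of $f$. Let $q(f)$ be the vertex of that triangle opposite to $f$. The map $f\mapsto q(f)$ is a bijection from the diagonals of $U$ to the vertices of $V(K)$ outside the root triangle.

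As $K\subseteq H$, only vertices of $V(K)$ can be visible in $H$, and the three vertices of the root triangle always are. The segment from $p$ to $q(f)$ runs inside $V(K)$, so it crosses exactly those diagonals of $U$ that separate its endpoints. These are $f$ and its ancestors. Hence $q(f)$ is visible if and only if neither $f$ nor any of its ancestors lies in $H$. We obtain $B_1,B_2,B_3$ by removing from the three trees the illegal diagonals and all their descendants.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deletion}]
Choose $G\in\mathcal{G}(Q)$ with probability $\lambda^{|G|}/Z_Q(\lambda)$; all expectations in this proof refer to this choice. Fix $p\in Q$. The graph $G$ consists of a graph $H\in\mathcal{G}(Q-p)$ and of the edges from $p$ to an arbitrary set of visible points. Thus $H$ has probability $\lambda^{|H|}(1+\lambda)^{k(H)}/Z_Q(\lambda)$, and
\begin{equation}\label{eq:degree}
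\mathbb{E}[\deg_G(p)]=t\,\mathbb{E}[k(H)].
\end{equation}

Consider a class from Lemma~\ref{lem:classes}. Let $W$ be the sum of $\lambda^{|H|}$ over its members, and let $Y=z(B_1)z(B_2)z(B_3)$. By~(\ref{eq:meaning}), the probability that $H$ lies in this class is $(1+\lambda)^3YW/Z_Q(\lambda)$. Conditionally on this event, the mean of $k(H)$ is $3+\mu(B_1)+\mu(B_2)+\mu(B_3)$.

We regard $Y$ as a random variable determined by the class of $H$. The numbers $W$ add up to $Z_{Q-p}(\lambda)$, so by~(\ref{eq:Zh})
$$\mathbb{E}\left[\frac1Y\right]=\frac{(1+\lambda)^3Z_{Q-p}(\lambda)}{Z_Q(\lambda)}=\frac{h_{Q-p}(t)}{h_Q(t)}.$$
Jensen's inequality, admissibility and~(\ref{eq:degree}) now give
$$\log\frac{h_Q(t)}{h_{Q-p}(t)}\leq\mathbb{E}[\log Y]\leq 3a+b\left(\frac{\mathbb{E}[\deg_G(p)]}{t}-3\right).$$
Finally, differentiating~(\ref{eq:Zh}) yields
$$\sum_{p\in Q}\mathbb{E}[\deg_G(p)]\leq2\,\mathbb{E}[|G|]=\frac{2\lambda Z_Q'(\lambda)}{Z_Q(\lambda)}=6nt+2(1-t)\nu_Q(t),$$
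and the result follows by averaging over $p$.
\end{proof}

\section{Estimates for binary trees}\label{sec:trees}

We need two kinds of admissible pairs. The first covers a whole interval of weights.

\begin{lemma}\label{lem:interval}
For $0<t\leq1/2$, the pair $(0.176\,t,\;t)$ is admissible at $t$.
\end{lemma}

\begin{proof}
Let $\delta(B)=\frac1t\log z(B)-\mu(B)$. We must show that $\delta(B)\leq0.176$. For a nonempty tree $B$, write $z=z(B)$ and $x=z(B')z(B'')\geq1$, so that $z=t+x$. From~(\ref{eq:rec}),
$$z\,\delta(B)=\frac zt\log\left(1+\frac tx\right)+\log x-x+x\bigl(\delta(B')+\delta(B'')\bigr).$$
The first term is at most $1+t/(2x)$, because $(1+\theta)\log(1+\theta)\leq\theta+\theta^2/2$ for $\theta\geq0$.

We first prove by induction that
\begin{equation}\label{eq:aux}
\delta(B)\leq\frac12\left(1-\frac1{z(B)}\right).
\end{equation}
Both sides vanish for the empty tree. If~(\ref{eq:aux}) holds for $B'$ and $B''$, then $\delta(B')+\delta(B'')\leq1-1/\sqrt x$ by the inequality of arithmetic and geometric means. Hence
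\begin{equation}\label{eq:delta}
z\,\delta(B)\leq1+\frac t{2x}+\log x-\sqrt x.
\end{equation}
Since $1+\log x-\sqrt x\leq\sqrt x-1\leq(x-1)/2$, the right-hand side is at most $(z-1)/2$. This proves~(\ref{eq:aux}), and with it~(\ref{eq:delta}) for all nonempty trees.

It is now enough to show that the right-hand side of~(\ref{eq:delta}) is at most $0.176(t+x)$. If $0.176x\geq1/2$, this follows from $t/(2x)\leq0.176t$ and $1+\log x-\sqrt x\leq\log4-1<1/2$. Otherwise the worst case is $t=1/2$. With $y=\sqrt x$, we must then check that
$$g(y)=1+\frac1{4y^2}+2\log y-y-0.176\left(y^2+\frac12\right)\leq0\qquad\text{for }y\geq1.$$
In this range $g''(y)=\frac32y^{-4}-2y^{-2}-0.352<0$, so $g$ lies below its tangent at $y=1.16$. As $g(1.16)=-0.0021\ldots$ and $g'(1.16)=-0.0045\ldots$, this tangent is negative for all $y\geq1$.
\end{proof}

The second kind gives better constants at individual weights.

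\begin{lemma}\label{lem:test}
Let $0<t<1$ and $b\geq2a>0$. Suppose that
\begin{equation}\label{eq:test}
\log(t+x)-\frac{x}{t+x}\,(b-ja+\log x)\leq a
\end{equation}
holds for $j=0,1,2$ and $x=(1+t)^j$. Then $(a,b)$ is admissible at $t$.
\end{lemma}

\begin{proof}
The derivative of the left-hand side of~(\ref{eq:test}) with respect to $x$ is $-t(b-ja+\log x)/(t+x)^2$, which is not positive for $x\geq1$. So~(\ref{eq:test}) holds for all $x\geq(1+t)^j$.

We use induction on $B$, the empty tree being trivial. Suppose that exactly $j$ of the trees $B'$ and $B''$ are nonempty, and let $x=z(B')z(B'')$. A nonempty tree has $z\geq1+t$, so $x\geq(1+t)^j$. By the induction hypothesis, $\log x\leq ja+b(\mu(B')+\mu(B''))$. Therefore
$$b\,\mu(B)\geq\frac{x}{t+x}\,(b-ja+\log x)\geq\log(t+x)-a=\log z(B)-a.\qedhere$$
\end{proof}

\section{Relationship between different weights}\label{sec:weights}

In this section we prove Proposition~\ref{prop:key}. We first bound $h_Q$ at one fairly large value of $t$, and then carry the bound down to smaller values.

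The polynomial $h_Q$ has nonnegative coefficients, so $\log h_Q(t)$ is a convex function of $\log t$, with derivative $\nu_Q(t)$. Hence $\nu_Q$ is nondecreasing, and
\begin{equation}\label{eq:convex}
h_Q(t')\geq h_Q(t)\,(t'/t)^{\nu_Q(t)}\qquad\text{for }t'>t>0.
\end{equation}
The starting point is that, on average, at most a third of the interior edges of a triangulation are illegal.

\begin{lemma}\label{lem:angles}
For every $Q\subseteq S$ and $0<t\leq1$ we have $\nu_Q(t)\leq n$.
\end{lemma}

\begin{proof}
It suffices to treat $t=1$. For an interior edge $f$ of a triangulation $T$ of $Q^+$, let $\omega(T,f)$ be the sum of its two opposite angles. The angles of all the triangles of $T$ add up to $(2n+1)\pi$. The angle of $T$ opposite to a side of $\Delta$ is at least the angle of $\Delta$ opposite to that side, so these three angles add up to at least $\pi$. Every other angle is opposite to exactly one interior edge. Thus $\sum_f\omega(T,f)\leq2n\pi$.

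If $f$ is illegal, then the quadrilateral formed by its two triangles is convex, since its angles at the endpoints of $f$ add up to less than $\pi$. Replacing $f$ by the other diagonal $f'$ gives a triangulation $T'$ with
$$\omega(T,f)+\omega(T',f')=2\pi.$$
In particular, $f'$ is legal in $T'$. So the map $(T,f)\mapsto(T',f')$ is injective, and its image is disjoint from its domain. It follows that
$$2\pi\sum_T|I(T)|\leq\sum_T\sum_f\omega(T,f)\leq2n\pi\,h_Q(1),$$
which says that $\nu_Q(1)\leq n$.
\end{proof}

Call a number $\varphi$ \emph{valid at $t$} if $h_Q(t)\leq e^{n\varphi}$ for all $Q\subseteq S$.

\begin{lemma}\label{lem:step}
Let $(a,b)$ be admissible at $t$, let $\kappa>0$, and suppose that
\begin{equation}\label{eq:stepone}
\varphi\geq3(a+b)+2b\kappa\,\frac{1-t}{t}.
\end{equation}
Then $\varphi$ is valid at $t$ in each of the following cases:
\begin{itemize}
\item[(i)] $\kappa=1$;
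\item[(ii)] for some $t'>t$, the number $\varphi+\kappa\log(t'/t)$ is valid at $t'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not, and take a minimal set $Q$ with $h_Q(t)>e^{n\varphi}$. It is nonempty because $h_\emptyset=1$. By minimality, $h_Q(t)/h_{Q-p}(t)>e^\varphi$ for all $p\in Q$. Proposition~\ref{prop:deletion} and~(\ref{eq:stepone}) then give $\nu_Q(t)>\kappa n$. In case (i) this contradicts Lemma~\ref{lem:angles}. In case (ii), inequality~(\ref{eq:convex}) gives $\log h_Q(t')>n(\varphi+\kappa\log(t'/t))$, which is again a contradiction.
\end{proof}

We apply this lemma three times, with the following values.
$$\begin{array}{ccccc|cc}
t&a&b&\kappa&\varphi&\text{right-hand side of (\ref{eq:stepone})}&\varphi+\kappa\log(t'/t)\\ \hline
0.7&0.153&0.643&1&2.940&2.9391\ldots&\\
0.6&0.113&0.572&0.966&2.792&2.7917\ldots&2.9409\ldots\\
0.5&0.077&0.494&0.922&2.624&2.6239\ldots&2.7921\ldots
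\end{array}$$
The three pairs $(a,b)$ are admissible by Lemma~\ref{lem:test}: substitution shows that each of the nine instances of~(\ref{eq:test}) holds with a margin greater than $10^{-4}$. The first row falls under case (i). The other two fall under case (ii), with $t'$ the weight in the preceding row. We conclude that
\begin{equation}\label{eq:half}
h_Q(1/2)\leq e^{2.624\,n}\qquad\text{for all }Q\subseteq S.
\end{equation}

Below $t=1/2$ we let the weight vary continuously.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The function $s=\sqrt{t/(1-t)}$ satisfies $2t(1-t)s'=s$ and $s^2/(1+s^2)=t$. Hence $\Phi$ solves the equation
\begin{equation}\label{eq:ode}
\Phi(t)=3.53\,t+2t(1-t)\Phi'(t).
\end{equation}
We use induction on $n$; the case $n=0$ is trivial. Let $n\geq1$ and $0<t\leq1/2$. Apply Proposition~\ref{prop:deletion} with the pair from Lemma~\ref{lem:interval}, for which $3(a+b)=3.528\,t$ and $b=t$. Together with the induction hypothesis for the sets $Q-p$, this gives the differential inequality
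$$\log h_Q(t)\leq(n-1)\Phi(t)+3.53\,t+\frac{2t(1-t)}{n}\cdot\frac{h_Q'(t)}{h_Q(t)}.$$
Put $R(t)=\log h_Q(t)-n\Phi(t)$. By~(\ref{eq:ode}), the inequality becomes
$$R(t)\leq\frac{2t(1-t)}{n}\,R'(t).$$
Consequently,
$$\bigl(s^{-n}R\bigr)'=s^{-n}\left(R'-\frac{nR}{2t(1-t)}\right)\geq0,$$
so $s^{-n}R$ is nondecreasing on $(0,1/2]$. At the right endpoint we have $\Phi(1/2)=5.4-3.53\pi/4=2.6275\ldots$, and thus $R(1/2)\leq0$ by~(\ref{eq:half}). Therefore $R(t)\leq0$ for all $0<t\leq1/2$, as required.
\end{proof}

\end{document}
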